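\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vN}{\boldsymbol{N}}
\newcommand{\vU}{\boldsymbol{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fix}{\mathrm{Fix}}

\begin{document}

\title[Strongly reinforced urns with batch drawings]
{Strongly reinforced urns with batch drawings:\\
necessary and sufficient conditions for fixation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an urn to which $\sigma_n$ balls are added at time $n$. Their
colors are chosen independently, a color present $k$ times having
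probability proportional to a non-decreasing weight $w(k)$. For
$\sigma_n\equiv1$, Rubin's theorem says that a single color eventually
receives all the balls if and only if $\sum_k1/w(k)<+\infty$. Schapira
asked for which pairs $(w,\sigma)$ this fixation is almost sure. We prove
that Rubin's criterion holds for every non-decreasing weight \emph{if and
only if} $\sigma_{n+1}=O(\sqrt{\tau_n})$, where $\tau_n$ is the total
number of balls. For two colors and $w(k)/k$ eventually non-decreasing, we
characterize almost sure fixation, for \emph{arbitrary} batch sizes, by a
deterministic one-dimensional recursion. As a consequence, for
$w(k)=k(1+\log k)^a$ and $\tau_{n+1}/\tau_n\to\rho>1$, fixation is possible
as soon as $a>1$, whereas the critical exponent for almost sure fixation is
$\rho\log\rho/(\rho-1)$. We also show that Rubin's criterion holds when the
batches are the generations of a critical branching process conditioned to
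survive.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Urns with non-linear reinforcement describe competitions in which success
attracts further success. They appear in the study of market shares, of the
growth of neurons and of evolving networks (see \cite{DFM,KK} and the survey
\cite{Pem07}). The first question about such a competition is whether it
ends in a monopoly. The classical answer requires the urn to be updated
after every single draw. In many situations, however, a whole group of
individuals chooses on the basis of the same information, and the groups
grow with the system. This leads to the following model.

\begin{definition}\label{def:urn}
Fix an integer $d\ge2$, a non-decreasing function
$w:\{1,2,\dots\}\to(0,+\infty)$, a sequence $(\sigma_n)_{n\ge1}$ of positive
integers and a vector $\vN_0\in\{1,2,\dots\}^d$. The \emph{urn with weight
$w$ and batch sizes $(\sigma_n)_n$} is the process
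$\vN_n=(N_{n,1},\dots,N_{n,d})$ given by $N_{n+1,i}=N_{n,i}+\xi_{n+1,i}$,
where, given the history $\F_n$ up to time $n$, the vector $(\xi_{n+1,i})_i$
is multinomial with $\sigma_{n+1}$ trials and probabilities
\[
p_{n,i}=\frac{w(N_{n,i})}{\sum_{j=1}^dw(N_{n,j})},\qquad i=1,\dots,d.
\]
\end{definition}

The total number of balls
$\tau_n=\sum_iN_{n,i}=\tau_0+\sigma_1+\dots+\sigma_n$ is deterministic. We
call \emph{fixation} the event
\[
\Fix=\{\text{exactly one color is drawn infinitely often}\}.
\]
When $\sigma_n\equiv1$, Rubin's theorem \cite{Dav} gives the dichotomy
\begin{equation}\label{eq:rubin}
P(\Fix)=
\begin{cases}
1&\text{if }\sum_k1/w(k)<+\infty,\\
0&\text{if }\sum_k1/w(k)=+\infty.
\end{cases}
\end{equation}
Its proof embeds the colors into independent birth processes, and this
embedding is lost when several balls are drawn at once. Schapira
\cite[Section~4.1]{Sch} raised the problem of characterizing the weights and
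batch sizes for which fixation is almost sure. We pursue two goals:
\begin{itemize}
\item[(1)] to find all the sequences $(\sigma_n)_n$ for which
\eqref{eq:rubin} holds whatever the weight;
\item[(2)] to find what replaces \eqref{eq:rubin} for the other sequences.
\end{itemize}
Our answers, collected in Table~\ref{tab}, are the following.
\begin{itemize}
\item[(i)] For any number of colors, \eqref{eq:rubin} holds for all
non-decreasing weights if and only if $\sigma_{n+1}=O(\sqrt{\tau_n})$
(Theorem~\ref{th:sqrt}).
\item[(ii)] For two colors and $w(k)/k$ eventually non-decreasing, with no
assumption on the batch sizes, fixation is almost sure if and only if all the
asymmetric orbits of the mean dynamics keep the minority color bounded
(Theorem~\ref{th:orbits}).
\end{itemize}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c||c|c|}
\hline
& $w$ non-decreasing, $d\ge2$ & $w$ superlinear, $d=2$\\
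\hline\hline
\begin{tabular}{c}$\sigma_{n+1}/\sqrt{\tau_n}$\\ bounded\end{tabular}
& a.s.\ fixation & a.s.\ fixation\\
\hline
\begin{tabular}{c}$\sigma_{n+1}/\sqrt{\tau_n}$\\ unbounded\end{tabular}
& \begin{tabular}{c}$P(\Fix)<1$ for some $w$\\ of arbitrarily fast
growth\end{tabular}
& \begin{tabular}{c}a.s.\ fixation if and only if\\ all orbits are
bounded\end{tabular}\\
\hline
\end{tabular}
\medskip
\caption{Fixation when $\sum_k1/w(k)<+\infty$. Superlinear weights and orbits
are introduced in Definition~\ref{def:orbit}.}
\label{tab}
\end{table}

It is elementary that $P(\Fix)>0$ exactly when the series
$\sum_n\sigma_{n+1}/w(\tau_n)$ converges, up to a shift in the argument of
$w$ (Proposition~\ref{prop:elem}). One could expect the same series to
govern almost sure fixation. We show that it does not, even for smooth convex
weights (Theorem~\ref{th:log}). We also show that, above the square root
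scale, two asymptotically equivalent weights can behave differently
(Theorem~\ref{th:stair}).

Goal (1) is thus completely achieved for non-decreasing weights. Goal (2) is
achieved for two colors and a class of weights which contains all the convex
ones with $\sum_k1/w(k)<+\infty$. We do not obtain a criterion for every pair
$(w,\sigma)$: the remaining cases are listed in Section~\ref{sec:left}.

\subsection*{Literature review}
The urn with one draw at a time is well understood, see
\cite{Dav,DFM,KK,Oli}. Launay \cite{Lau} extended \eqref{eq:rubin} to a
constant number of simultaneous draws and non-decreasing weights. Sidorova
\cite{Sid} studied growing batches for two colors and power weights
$w(k)=k^\beta$. She identified several regimes, including one in which the
probability of fixation lies strictly between $0$ and $1$. Schapira
\cite{Sch} considered general weights together with general batch sizes, and
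applied his results to a vertex reinforced branching random walk restricted
to three sites. We claim no novelty for bounded batches, for power weights,
or for Proposition~\ref{prop:elem}. The contribution of the present work
consists of the exact square root threshold, the characterization by orbits
and their consequences. A different time-dependent urn, in which all the
balls of a batch receive the same color, was introduced in \cite{Pem90a}.

As for the method, tail sums of $1/w$ are a standard tool for strong
reinforcement \cite{Dav,LT}. The scheme of showing first that the noise moves
a process away from an unstable state, and then that it does not come back,
is due to Pemantle \cite{Pem90b}. In both of our main proofs the total
quadratic variation of the noise is bounded by a telescoping sum which does
not involve the batch sizes (Lemmas~\ref{lem:var} and~\ref{lem:barrier}).
For this reason we need neither smoothness of $w$ nor regularity of
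$(\sigma_n)_n$.

\subsection*{Structure of the paper}
Section~\ref{sec:fix} states the two characterizations of almost sure
fixation. Section~\ref{sec:nonfix} describes two ways in which Rubin's
criterion fails. Section~\ref{sec:compl} treats batches generated by a
branching process and discusses the scope of the results. All the proofs are
in Section~\ref{sec:proofs}.

\section{Almost sure fixation}\label{sec:fix}

Throughout the paper $w$ is non-decreasing. We set
$b_*=\tau_0-\max_iN_{0,i}$, and we begin by recording when fixation is
possible at all.

\begin{prop}\label{prop:elem}
We have $P(\Fix)>0$ if and only if
\begin{equation}\label{eq:series}
\sum_n\frac{\sigma_{n+1}}{w(\tau_n-b_*)}<+\infty .
\end{equation}
In particular, $P(\Fix)=0$ whenever $\sum_k1/w(k)=+\infty$.
\end{prop}

Hence the second line of \eqref{eq:rubin} is always true, and only the first
one is in question.

\subsection{Arbitrary non-decreasing weights}

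\begin{theorem}[Range of validity of Rubin's criterion]\label{th:sqrt}
Fix $d\ge2$, $\vN_0$ and $(\sigma_n)_n$. The dichotomy \eqref{eq:rubin} holds
for every non-decreasing weight $w$ if and only if
\begin{equation}\label{eq:sqrt}
\sup_n\frac{\sigma_{n+1}}{\sqrt{\tau_n}}<+\infty .
\end{equation}
\end{theorem}

\begin{example}
If $\sigma_n=\lceil n^\gamma\rceil$ with $\gamma\ge0$, then $\tau_n$ is of
order $n^{1+\gamma}$. So Rubin's criterion holds for all non-decreasing
weights if and only if $\gamma\le1$.
\end{example}

The square root has a simple meaning. Random fluctuations separate the
colors by about $\sqrt{\tau_n}$ balls, and the reinforcement takes advantage
of this only if an increase of $w$ falls between the counts when the urn is
updated. A much larger batch can carry all the colors across that increase
together.

We shall deduce the sufficiency of \eqref{eq:sqrt} from a stronger statement,
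in which the batches are controlled only around a sequence of scales. For an
integer $x\ge1$, set
\[
K(x)=\sup_{n\ge0}\frac{\sigma_{n+1}}{\sqrt x\,(1\vee\tau_n/x)^{2/3}},
\]
and define
\[
\mathcal X=\big\{x\ge1:\ w(k)\ge w(x)\,(k/x)^{3/4}\text{ for all }k\ge x\big\}.
\]
If $\sum_k1/w(k)<+\infty$, then monotonicity gives $w(k)/k\to+\infty$.
Therefore $w(k)/k^{3/4}$ attains its minimum on every half-line, and
$\mathcal X$ is infinite.

\begin{theorem}\label{th:scales}
If $\sum_k1/w(k)<+\infty$ and
$\liminf_{x\to\infty,\,x\in\mathcal X}K(x)<+\infty$, then $P(\Fix)=1$.
\end{theorem}

\subsection{Arbitrary batch sizes}

\begin{definition}\label{def:orbit}
The weight $w$ is \emph{superlinear} if $w(k)/k$ is non-decreasing for
$k\ge k_0$, for some integer $k_0\ge1$. In this case we fix a non-decreasing
extension of $w$ to $[1,+\infty)$ such that $w(x)/x$ is non-decreasing on
$[k_0,+\infty)$ (linear interpolation is one), and we set
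\[
p_n(b)=\frac{w(b)}{w(b)+w(\tau_n-b)},\qquad 1\le b\le\tau_n-1 .
\]
An \emph{orbit} is a real sequence $(b_n)_{n\ge m}$, for some $m\ge0$, with
\begin{equation}\label{eq:orbit}
k_0\le b_m<\tau_m/2,\qquad b_{n+1}=b_n+\sigma_{n+1}\,p_n(b_n)\quad(n\ge m).
\end{equation}
\end{definition}

An orbit is the evolution of the minority color when every batch is replaced
by its mean.

\begin{theorem}[Characterization by the orbits]\label{th:orbits}
Let $d=2$, let $w$ be superlinear and let $(\sigma_n)_n$ be arbitrary. Then
$P(\Fix)=1$ if and only if every orbit is bounded.
\end{theorem}

Together with Proposition~\ref{prop:elem}, this decides whether $P(\Fix)$ is
$0$, $1$ or strictly in between. It also shows that the boundedness of all
the orbits depends neither on $k_0$ nor on the extension of $w$.

\begin{remark}
Every convex weight with $\sum_k1/w(k)<+\infty$ is superlinear. Indeed,
convexity makes $kw(k+1)-(k+1)w(k)$ non-decreasing in $k$, so that $w(k)/k$
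is eventually monotone, and we know that it tends to infinity.
\end{remark}

\section{Regimes of non-almost sure fixation}\label{sec:nonfix}

\subsection{Increases of the weight hidden inside the batches}

Part (a) of the next result contains the necessity of \eqref{eq:sqrt}, and
shows that no lower bound on the growth of $w$ can compensate for its
failure. Let
\[
\mathrm{Bal}=\{N_{n,i}/\tau_n\to1/d\text{ for all }i\}\subset\Fix^c .
\]

\begin{theorem}\label{th:stair}
\leavevmode
\begin{itemize}
\item[(a)] Suppose that \eqref{eq:sqrt} fails. For every function
$\psi:\{1,2,\dots\}\to(0,+\infty)$ there is a non-decreasing weight
$w\ge\psi$ with $P(\mathrm{Bal})>0$.
\item[(b)] Suppose that $d=2$, $\sigma_{n+1}/\tau_n\to0$ and
$\sigma_{n+1}/\sqrt{\tau_n\log\log\tau_n}\to+\infty$, and let $\beta>1$. Then
$P(\Fix)=1$ for the weight $k^\beta$, but there is a non-decreasing weight
with $w(k)/k^\beta\to1$ and $P(\mathrm{Bal})>0$.
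\end{itemize}
\end{theorem}

Part (b) applies to $\sigma_n=\lceil n^\gamma\rceil$ for every $\gamma>1$.
For these sequences, no criterion which only sees the asymptotic behavior of
$w$ can be valid for all non-decreasing weights.

\subsection{A new critical exponent for geometric batches}

The second mechanism concerns smooth weights. A large batch penalizes the
leading color more than the other one, because the weight of the leader
becomes outdated faster. This can be enough to keep the minority growing
forever.

\begin{theorem}\label{th:log}
Let $d=2$, $w(k)=k(1+\log k)^a$ with $a>1$, and
$\tau_{n+1}/\tau_n\to\rho\in(1,+\infty)$. Set
\[
a_c=\frac{\rho\log\rho}{\rho-1}>1 .
\]
Then $P(\Fix)=1$ if $a>a_c$, while $0<P(\Fix)<1$ if $1<a<a_c$.
\end{theorem}

For instance, $a_c=2\log2\approx1.386$ for an urn which doubles at each step.

\section{Some complements}\label{sec:compl}

\subsection{Batches generated by a critical branching process}

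When the draws are made by the particles of a branching population, the batch
sizes are random. For a critical population $\sigma_n$ is of order $n$ and
$\tau_n$ is of order $n^2$. This is exactly the threshold \eqref{eq:sqrt},
but these estimates only hold in probability. Theorem~\ref{th:scales} covers
this situation.

\begin{corollary}\label{cor:GW}
Let $(Z_n)_n$, with $Z_0=1$, be a critical Galton--Watson process with
offspring variance in $(0,+\infty)$, conditioned to survive forever. Given
$(Z_n)_n$, run the urn with $\sigma_n=Z_n$. Then \eqref{eq:rubin} holds for
every $d\ge2$ and every deterministic non-decreasing weight.
\end{corollary}

\subsection{Cases which are not covered}\label{sec:left}

Non-monotone weights are not considered here. When \eqref{eq:sqrt} fails, and
either $d\ge3$ or $w$ is not superlinear, we have the sufficient condition of
Theorem~\ref{th:scales} and the necessary condition \eqref{eq:series}, but no
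criterion for an individual weight. By Theorem~\ref{th:stair}(b), a criterion
valid for all non-decreasing weights has to depend on the fine structure of
$w$.

\section{Proofs}\label{sec:proofs}

To prove that fixation is almost sure we use L\'evy's zero--one law: since
$P(\Fix\mid\F_m)$ converges almost surely to the indicator of $\Fix$, it is
enough to find a constant $c>0$ such that
\begin{equation}\label{eq:levy}
P(\Fix\mid\F_m)\ge c\qquad\text{a.s., for every }m.
\end{equation}

\subsection{Preliminary results}

\begin{proof}[Proof of Proposition~\ref{prop:elem}]
Every count at time $n$ is at most $\tau_n-b_*$, so
$p_{n,i}\ge w(1)/(d\,w(\tau_n-b_*))$. Given $\F_n$, color $i$ appears in the
next batch with probability at least $1-\exp(-\sigma_{n+1}p_{n,i})$. If the
series \eqref{eq:series} diverges, these probabilities are not summable, and
by the conditional Borel--Cantelli lemma every color is drawn infinitely
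often. This applies when $\sum_k1/w(k)=+\infty$, because
\[
\frac{\sigma_{n+1}}{w(\tau_n-b_*)}\ge\sum_{\tau_n\le k<\tau_{n+1}}\frac1{w(k)}.
\]
Conversely, fix a color with maximal initial count, and let $A$ be the total
initial weight of the other colors. The probability that only this color is
ever drawn equals $\prod_n(1+A/w(\tau_n-b_*))^{-\sigma_{n+1}}$, which is
positive under \eqref{eq:series}.
\end{proof}

Let $G_n$ be the difference between the largest and the second largest entry
of $\vN_n$ (so $G_n=0$ in case of a tie). The next lemma holds for all batch
sizes.

\begin{lemma}[Separation]\label{lem:sep}
For every $L>0$ there is $c(L,d)>0$ such that, for every $m$ and all
sufficiently large $n$,
\[
P\big(G_n\ge L\sqrt{\tau_n}\mid\F_m\big)\ge c(L,d)\qquad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Set $\Lambda=2L+2\sqrt{2d}$, take $n$ with
$\tau_n\ge\max\{2\tau_m,\Lambda^2\}$, and put
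$\varepsilon=\Lambda/\sqrt{\tau_n}\le1$. We work conditionally on $\F_m$.

The dynamics is symmetric in the colors, and $G_n$ does not depend on their
labels. We may therefore relabel as follows: at time $m$ and after each
batch, if color $1$ does not have a maximal count, we exchange its label with
that of a color which does. An exchange increases the first count and
decreases another one. Hence, for the relabelled process and $j\ge2$,
\begin{equation}\label{eq:swap}
N_{n,1}-N_{n,j}\ge\sum_{k=m}^{n-1}(\xi_{k+1,1}-\xi_{k+1,j}).
\end{equation}
Moreover $p_{k,1}\ge p_{k,j}$, and so $p_{k,1}\ge1/d$.

Let $Q$ be the law under which, for $m\le k<n$, the balls of batch $k+1$ are
drawn with probabilities
$q_{k,i}=(1-\varepsilon)p_{k,i}+\varepsilon\mathbf 1_{\{i=1\}}$, the
relabelling rule being the same. We have
\[
\sum_i\frac{q_{k,i}^2}{p_{k,i}}
=1+\varepsilon^2\Big(\frac1{p_{k,1}}-1\Big)\le1+d\varepsilon^2 .
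\]
Revealing the balls one at a time, we get
$E[(dQ/dP)^2]\le(1+d\varepsilon^2)^{\tau_n}\le e^{d\Lambda^2}$.

Under $Q$, each ball contributes to the right side of \eqref{eq:swap} a term
in $\{-1,0,1\}$ with conditional mean $q_{k,1}-q_{k,j}\ge\varepsilon$. There
are between $\tau_n/2$ and $\tau_n$ balls. Thus
$N_{n,1}-N_{n,j}\ge\Lambda\sqrt{\tau_n}/2+R_j$, where $R_j$ is a sum of
martingale differences with $E_Q[R_j^2]\le\tau_n$. By Chebyshev's inequality,
with $Q$-probability at least $1/2$ we have $R_j\ge-\sqrt{2d\tau_n}$ for all
$j\ge2$. So the event $A=\{G_n\ge L\sqrt{\tau_n}\}$ satisfies $Q(A)\ge1/2$,
and the Cauchy--Schwarz inequality gives
$P(A)\ge Q(A)^2e^{-d\Lambda^2}\ge e^{-d\Lambda^2}/4$.
\end{proof}

The following bound on the noise is also independent of the batch sizes.

\begin{lemma}[Total noise]\label{lem:var}
Let $\varphi:\{1,2,\dots\}\to(0,+\infty)$ be non-increasing and summable, and
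set
\[
\Phi(y)=\sum_{k\ge y}\varphi(k),\qquad
\Delta_{n,i}=\Phi(N_{n,i})-\Phi(N_{n+1,i}).
\]
Then, for every $n_0$ and every color $i$,
\[
E\Big[\sum_{n\ge n_0}\operatorname{Var}(\Delta_{n,i}\mid\F_n)\,\Big|\,
\F_{n_0}\Big]\le\sum_{k\ge1}\varphi(k)^2 .
\]
\end{lemma}

\begin{proof}
Let $\xi$ and $\xi'$ be binomial with parameters $(\sigma,p)$ and
$(\sigma-1,p)$. The Efron--Stein inequality \cite[Theorem~3.1]{BLM} bounds
the variance of a function of independent variables by the sum of its
expected conditional variances in each variable. Applied to the $\sigma$
Bernoulli trials, it gives
\[
\operatorname{Var}\big(\Phi(y)-\Phi(y+\xi)\big)
\le\sigma p\,E[\varphi(y+\xi')^2]
=E\big[\xi\,\varphi(y+\xi-1)^2;\ \xi\ge1\big].
\]
As $\varphi$ is non-increasing, the last term is at most
$E[\sum_{y\le k<y+\xi}\varphi(k)^2]$. We apply this conditionally on $\F_n$,
with $y=N_{n,i}$, and sum over $n$. The intervals $[N_{n,i},N_{n+1,i})$ are
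disjoint, and the claim follows.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:scales} and~\ref{th:sqrt}}

\begin{lemma}[Escape]\label{lem:escape}
Assume $\sum_k1/w(k)<+\infty$. Let $x\in\mathcal X$ satisfy $K(x)\le K$, and
set $L=4d(9K+4)$. If $\tau_{n_0}\le x$, then $P(\Fix\mid\F_{n_0})\ge1/2$ on
the event $\{G_{n_0}\ge L\sqrt x\}$.
\end{lemma}

\begin{proof}
We work conditionally on $\F_{n_0}$ and assume that color $1$ leads at time
$n_0$. We use the notation of Lemma~\ref{lem:var} with
\[
\varphi(k)=\min\{1,w(x)/w(k)\}.
\]
Then $\varphi(k)=1$ for $k\le x$ and, because $x\in\mathcal X$,
\begin{equation}\label{eq:phi}
\varphi(k)\le(1\vee k/x)^{-3/4},\qquad \sum_{k\ge1}\varphi(k)^2\le3x .
\end{equation}
For $j\ge2$ set $D_{n,j}=\Phi(N_{n,j})-\Phi(N_{n,1})$, so that
$D_{n+1,j}-D_{n,j}=\Delta_{n,1}-\Delta_{n,j}$. All the counts at time $n_0$
are at most $x$, hence $D_{n_0,j}\ge L\sqrt x$. Let $S$ be the first
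$n\ge n_0$ such that $D_{n,j}\le0$ for some $j\ge2$. For $n_0\le n<S$,
color $1$ is the leader.

\smallskip\noindent\emph{Step 1: the noise.}
Let $M_{n,i}=\sum_{k=n_0}^{n-1}(\Delta_{k,i}-E[\Delta_{k,i}\mid\F_k])$. By
Lemma~\ref{lem:var}, \eqref{eq:phi} and Doob's inequality,
\begin{equation}\label{eq:noise}
E\Big[\sup_n|M_{n,i}|\Big]\le2\sqrt{3x}\le4\sqrt x .
\end{equation}

\smallskip\noindent\emph{Step 2: the drift.}
Put $v_n=\varphi(N_{n,1})$, a non-increasing sequence in $(0,1]$. Since
$\varphi$ is non-increasing,
\[
\Delta_{n,j}\le\xi_{n+1,j}\,\varphi(N_{n,j}),\qquad
\Delta_{n,1}\ge\xi_{n+1,1}\,v_n-\sigma_{n+1}(v_n-v_{n+1}).
\]
The function $w\varphi=\min\{w,w(x)\}$ is non-decreasing. So, for $n<S$, we
have $p_{n,j}\varphi(N_{n,j})\le p_{n,1}v_n$, and therefore
\[
E[\Delta_{n,1}-\Delta_{n,j}\mid\F_n]\ge-e_n,\qquad
e_n=\mathbf 1_{\{n<S\}}\,\sigma_{n+1}\,E[v_n-v_{n+1}\mid\F_n]\ge0 .
\]
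For $n<S$ we also have $\tau_n\le dN_{n,1}$. By the definition of $K(x)$ and
by \eqref{eq:phi},
\[
\sigma_{n+1}\le Kd\sqrt x\,(1\vee N_{n,1}/x)^{2/3}\le Kd\sqrt x\;v_n^{-8/9}.
\]
Since $\sum_nv_n^{-8/9}(v_n-v_{n+1})\le\int_0^1v^{-8/9}\,dv=9$, we obtain
\begin{equation}\label{eq:drift}
E\Big[\sum_{n\ge n_0}e_n\Big]\le9Kd\sqrt x .
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
Let $H=\sum_{n\ge n_0}e_n+\sum_{i=1}^d\sup_n|M_{n,i}|$. For every finite $n$
with $n_0\le n\le S$ and every $j\ge2$, we have $D_{n,j}\ge L\sqrt x-H$. By
\eqref{eq:noise} and \eqref{eq:drift}, $E[H]\le L\sqrt x/4$, so
$H\le L\sqrt x/2$ with probability at least $1/2$. On this event $S=+\infty$
and $\Phi(N_{n,j})\ge D_{n,j}\ge L\sqrt x/2$ for all $n\ge n_0$ and $j\ge2$.
As $\Phi$ vanishes at infinity, the counts of the colors $2,\dots,d$ are
bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:scales}]
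Choose $K$ such that $K(x)\le K$ for infinitely many $x\in\mathcal X$, and
let $L$ be as in Lemma~\ref{lem:escape}. Fix $m$, take such an $x$ large, and
let $n_0$ be the last index with $\tau_{n_0}\le x$. Then
$\tau_{n_0}>x-\sigma_{n_0+1}\ge x-K\sqrt x\ge x/4$. For $x$ large enough,
Lemma~\ref{lem:sep} gives
\[
P\big(G_{n_0}\ge L\sqrt x\mid\F_m\big)
\ge P\big(G_{n_0}\ge2L\sqrt{\tau_{n_0}}\mid\F_m\big)\ge c(2L,d).
\]
By Lemma~\ref{lem:escape}, \eqref{eq:levy} holds with $c=c(2L,d)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sqrt}]
If $\sigma_{n+1}\le K\sqrt{\tau_n}$ for all $n$, then $K(x)\le K$ for all
$x$, and \eqref{eq:rubin} follows from Theorem~\ref{th:scales} and
Proposition~\ref{prop:elem}. If \eqref{eq:sqrt} fails, we apply
Theorem~\ref{th:stair}(a), which is proved independently below, with
$\psi(k)=k^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:orbits}}

Here $d=2$ and $w$ is superlinear. The function $p_n$ is non-decreasing on
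$[1,\tau_n-1]$. Writing $g(x)=w(x)/x$, we have
\[
q_n(b):=\frac{p_n(b)}b
=\Big[\tau_n+(\tau_n-b)\Big(\frac{g(\tau_n-b)}{g(b)}-1\Big)\Big]^{-1}.
\]
On $[k_0,\tau_n/2]$ the two factors of the product in the bracket are
non-negative and non-increasing in $b$. Hence
\begin{equation}\label{eq:q}
q_n\text{ is non-decreasing and at most }1/\tau_n\text{ on }[k_0,\tau_n/2].
\end{equation}
Along an orbit, $b_{n+1}/b_n=1+\sigma_{n+1}q_n(b_n)\le\tau_{n+1}/\tau_n$. So
$b_n/\tau_n$ is non-increasing, and the orbit stays in $[k_0,\tau_n/2)$.

\begin{lemma}[Orbits are barriers]\label{lem:barrier}
Let $(b_n)_{n\ge m}$ be an orbit, let $0<\delta<1/2$, and let $X_n$ be the
count of a given color. In each of the following cases the conclusion holds
with probability at least $1-2/(\delta^2b_m)$, given $\F_m$.
\begin{itemize}
\item[(a)] If $\max\{X_m,k_0\}\le(1-\delta)b_m$, then $X_n\le b_n$ for all
$n\ge m$.
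\item[(b)] If $X_m\ge(1+\delta)b_m$ and $(1+2\delta)b_m\le\tau_m/2$, then
$X_n\ge b_n$ for all $n\ge m$.
\end{itemize}
\end{lemma}

\begin{proof}
We attach to each ball an independent uniform variable on $[0,1]$, and we
realize $X_{n+1}-X_n$ as the number of variables of batch $n+1$ which are at
most $p_n(X_n)$. Let $y=1-\delta$ in case (a) and $y=1+\delta$ in case (b).
Define $Y_m=yb_m$, and let $Y_{n+1}-Y_n$ be the number of the same variables
which are at most $q_n(b_n)Y_n$. This threshold lies in $[0,1]$, by
\eqref{eq:q} and because $Y_n\le\tau_n$.

By \eqref{eq:orbit}, $Y_n/b_n$ is a martingale with initial value $y$, and
\begin{align*}
E\Big[\Big(\frac{Y_{n+1}}{b_{n+1}}-\frac{Y_n}{b_n}\Big)^2\Big]
&\le\frac{\sigma_{n+1}q_n(b_n)E[Y_n]}{b_{n+1}^2}\\
&=y\,\frac{b_{n+1}-b_n}{b_{n+1}^2}
\le2\Big(\frac1{b_n}-\frac1{b_{n+1}}\Big).
\end{align*}
By the maximal inequality, with probability at least $1-2/(\delta^2b_m)$ we
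have $|Y_n/b_n-y|\le\delta$ for all $n\ge m$. We argue on this event.

In case (a), $k_0\le Y_n\le b_n$ for all $n$. If $X_n\le Y_n$, then by
\eqref{eq:q}
\[
p_n(X_n)\le p_n(Y_n)=q_n(Y_n)Y_n\le q_n(b_n)Y_n ,
\]
and so $X_{n+1}\le Y_{n+1}$. By induction $X_n\le Y_n\le b_n$ for all $n$.

In case (b), $b_n\le Y_n\le(1+2\delta)b_n\le\tau_n/2$ for all $n$. If
$X_n\ge Y_n$, the displayed inequalities are reversed. By induction
$X_n\ge Y_n\ge b_n$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:orbits}]
($\Leftarrow$) Suppose that every orbit is bounded. Fix $m$ and take $n$
large. Set $\delta=4/\sqrt{\tau_n}$, and consider the orbit which starts at
time $n$ from $b_n=(1-\delta)\tau_n/2\ge\tau_n/4$. On the event
$\{G_n\ge8\sqrt{\tau_n}\}$ the smaller count is at most
$(1-2\delta)\tau_n/2\le(1-\delta)b_n$. By Lemma~\ref{lem:barrier}(a), with
conditional probability at least $1-2/(\delta^2b_n)\ge1/2$ this color remains
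below the orbit, and so is bounded. By Lemma~\ref{lem:sep}, \eqref{eq:levy}
holds with $c=c(8,2)/2$.

($\Rightarrow$) Suppose that an orbit $(b_n)_{n\ge m}$ tends to infinity.
Choose $\delta\in(0,1/2)$ with $(1+2\delta)b_m\le\tau_m/2$. The same
inequality holds at all later times. For $n$ large we have
$\lfloor\tau_n/2\rfloor\ge(1+\delta)b_n$ and $\delta^2b_n>4$, and the urn has
a positive probability to be in the state
$(\lfloor\tau_n/2\rfloor,\lceil\tau_n/2\rceil)$ at time $n$. We apply
Lemma~\ref{lem:barrier}(b) from time $n$ to both colors. With conditional
probability at least $1-4/(\delta^2b_n)>0$ both counts remain above the
orbit, and so tend to infinity. Hence $P(\Fix)<1$.
\end{proof}

\subsection{Proofs of the results of Section~\ref{sec:nonfix}}

The boundedness of orbits will be checked with the following lemma.

\begin{lemma}\label{lem:det}
Let $0<v_n<u_n$ be non-decreasing sequences with $u_n\to+\infty$ and
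$u_{n+1}/u_n\to1$. Suppose that, for some $\theta>1$ and all large $n$,
\[
v_{n+1}-v_n\le(v_n/u_n)^\theta\,(u_{n+1}-u_n).
\]
Then $(v_n)_n$ is bounded.
\end{lemma}

\begin{proof}
The hypothesis gives $v_{n+1}\le(v_n/u_n)u_{n+1}$. So $v_n/u_n$ is eventually
non-increasing, and its limit is smaller than $1$. If $v_n\to+\infty$, then
\[
\frac{v_n^{1-\theta}}{\theta-1}
\le\sum_{k\ge n}\frac{v_{k+1}-v_k}{v_k^\theta}
\le\sum_{k\ge n}\frac{u_{k+1}-u_k}{u_k^\theta}
=(1+o(1))\,\frac{u_n^{1-\theta}}{\theta-1}.
\]
This forces $v_n/u_n\to1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stair}]
Let $(\vU_n)_n$ be the urn with constant weight, with the same batch sizes
and initial state. Its balls have independent uniform colors. We first
observe that $P(\mathrm{Bal})>0$ for any weight $w$ such that
\begin{equation}\label{eq:flat}
w(U_{n,1})=\dots=w(U_{n,d})\quad\text{for all large $n$, a.s.}
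\end{equation}
Indeed, there are then $m$ and a state $\boldsymbol z$ such that, with
positive probability, $\vU_m=\boldsymbol z$ and these equalities hold for all
$n\ge m$. We also have $P(\vN_m=\boldsymbol z)>0$. Started from
$\boldsymbol z$ at time $m$, the two urns can be coupled so as to coincide as
long as the equalities hold. The strong law of large numbers for $\vU_n$
gives the claim.

(a) Choose $n_1<n_2<\dots$ with $\sigma_{n_k+1}^2\ge4^k\tau_{n_k}$. Then
$\sigma_{n_k+1}\ge2^k$ and $\tau_{n_k+1}/\sigma_{n_k+1}^2\le2^{1-k}$. Set
$h_0=0$ and $h_k=(\tau_{n_k}+\tau_{n_k+1})/(2d)$. The point $h_k$ is at
distance $\sigma_{n_k+1}/(2d)$ from both $\tau_{n_k}/d$ and
$\tau_{n_k+1}/d$. Moreover $|E[U_{n,i}]-\tau_n/d|\le\tau_0$ and
$\operatorname{Var}(U_{n,i})\le\tau_n$. By Chebyshev's inequality and the
Borel--Cantelli lemma, almost surely, for all large $k$ and all $i$,
\[
U_{n_k,i}<h_k\le U_{n_k+1,i}.
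\]
Thus, for large $k$, all the entries of $\vU_n$ lie in $[h_k,h_{k+1})$
whenever $n_k<n\le n_{k+1}$. Any weight which is constant on each of these
intervals satisfies \eqref{eq:flat}. The constants can be chosen increasing
and so large that $w\ge\psi$.

(b) For the weight $x^\beta$ and any orbit, the sequences $v_n=b_n$ and
$u_n=\tau_n-b_n$ satisfy $v_{n+1}-v_n=(v_n/u_n)^\beta(u_{n+1}-u_n)$. Also
$u_{n+1}/u_n\to1$, since $u_n\ge\tau_n/2$ and $\sigma_{n+1}/\tau_n\to0$. By
Lemma~\ref{lem:det} and Theorem~\ref{th:orbits}, $P(\Fix)=1$.

Now set $h_{-1}=0$ and $h_n=(\tau_n+\tau_{n+1})/4$, and let
$w=(\tau_n/2)^\beta$ on $[h_{n-1},h_n)$. This weight is non-decreasing, and
$w(k)/k^\beta\to1$ because $\tau_{n+1}/\tau_n\to1$. By the law of the
iterated logarithm, almost surely
\[
|U_{n,i}-\tau_n/2|=O\big(\sqrt{\tau_n\log\log\tau_n}\big)
=o\big(\min\{\sigma_n,\sigma_{n+1}\}\big).
\]
So both entries of $\vU_n$ eventually lie in $[h_{n-1},h_n)$, and
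\eqref{eq:flat} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:log}]
The terms of the series \eqref{eq:series} are of order $n^{-a}$, so
$P(\Fix)>0$. We apply Theorem~\ref{th:orbits} with $w(x)=x(1+\log x)^a$ and
$k_0=1$. For an orbit, put $r_n=\tau_n-b_n$ and
\[
u_n=1+\log r_n,\qquad v_n=1+\log b_n,\qquad y_n=v_n/u_n\in(0,1).
\]
With $\alpha_n=\sigma_{n+1}/(r_n+b_ny_n^a)$, the recursion \eqref{eq:orbit}
becomes
\[
u_{n+1}-u_n=\log(1+\alpha_n),\qquad v_{n+1}-v_n=\log(1+\alpha_ny_n^a).
\]
We have $r_n+b_ny_n^a=\tau_n-b_n(1-y_n^a)$ and
\[
0\le b_n(1-y_n^a)\le\frac{a\,b_n\log(r_n/b_n)}{u_n}
\le\frac{a\,\tau_n}{1+\log(\tau_n/2)} .
\]
Hence $\alpha_n\to\rho-1$, uniformly over the orbits.

The derivative of $\log\log(1+z)$ with respect to $\log z$ is
\[
\kappa(z)=\frac z{(1+z)\log(1+z)} .
\]
It is decreasing, as it equals $(1-e^{-s})/s$ for $s=\log(1+z)$, and
$\kappa(\rho-1)=1/a_c$. Integrating between $\alpha_ny_n^a$ and $\alpha_n$,
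we get
\begin{equation}\label{eq:kappa}
y_n^{\,a\kappa(\alpha_ny_n^a)}\le\frac{v_{n+1}-v_n}{u_{n+1}-u_n}
\le y_n^{\,a\kappa(\alpha_n)} .
\end{equation}

If $a>a_c$, there is $\theta>1$ with $a\kappa(\alpha_n)\ge\theta$ for large
$n$. By \eqref{eq:kappa} and Lemma~\ref{lem:det}, every orbit is bounded, and
$P(\Fix)=1$.

If $a<a_c$, there are $y_*\in(0,1)$ and $m_0$ such that, for every orbit,
$a\kappa(\alpha_ny_n^a)\le1$ whenever $n\ge m_0$ and $y_n\ge y_*$. For such
$n$, \eqref{eq:kappa} gives $v_{n+1}-v_n\ge y_n(u_{n+1}-u_n)$, that is
$y_{n+1}\ge y_n$. The orbit started from $b_m=\tau_m/3$ has $y_m\ge y_*$ if
$m\ge m_0$ is large enough. It then satisfies $v_n\ge y_*u_n\to+\infty$, and
so $P(\Fix)<1$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:GW}}

Let $P_0$ be the law of the unconditioned process and $s^2$ its offspring
variance. The conditioned law has density $Z_n$ with respect to $P_0$ on the
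first $n$ generations, and Kolmogorov's estimate states that
$nP_0(Z_n>0)\to2/s^2$ (see \cite{LPP}). It follows that
\begin{gather*}
E[Z_{n+1}\mid Z_0,\dots,Z_n]=Z_n+s^2,\qquad
E[Z_{n+1}^{-1}\mid Z_0,\dots,Z_n]\le Z_n^{-1},\\
E[Z_n^{-1}]=P_0(Z_n>0).
\end{gather*}
By the maximal inequalities for non-negative submartingales and
supermartingales, there is $C$ such that, for all $n\ge1$ and $\lambda\ge1$,
\[
P\Big(\max_{k\le4n}Z_k>\lambda n\Big)
+P\Big(\inf_{k\ge n}Z_k<n/\lambda\Big)\le\frac C\lambda .
\]
Fix $x$ and $\lambda\ge1$, and apply this with
$n_j=2^j\lceil\sqrt x\,\rceil$ and $\lambda_j=\lambda2^{j/8}$. With
probability at least $1-C'/\lambda$, where $C'$ does not depend on $x$ or
$\lambda$, we have for all $j\ge0$
\[
\max_{k\le n_{j+2}}Z_k\le\lambda_jn_j,\qquad
\inf_{k\ge n_j}Z_k\ge n_j/\lambda_j .
\]
On this event, $\sigma_{n+1}\le2\lambda\sqrt x$ for $n<n_1$, while for
$n_{j+1}\le n<n_{j+2}$
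\[
\sigma_{n+1}\le2\lambda\,2^{9j/8}\sqrt x,\qquad
(\tau_n/x)^{2/3}\ge\Big(\frac{n_j^2}{\lambda_jx}\Big)^{2/3}
\ge\lambda^{-2/3}\,2^{10j/8}.
\]
Therefore $P(K(x)\le2\lambda^{5/3})\ge1-C'/\lambda$ for every $x$.

Suppose that $\sum_k1/w(k)<+\infty$. The set $\mathcal X$ is deterministic
and infinite. By the reverse Fatou lemma, with probability at least
$1-C'/\lambda$ we have $K(x)\le2\lambda^{5/3}$ for infinitely many
$x\in\mathcal X$. Letting $\lambda\to\infty$, we see that
Theorem~\ref{th:scales} applies to almost every realization of $(Z_n)_n$, and
$P(\Fix)=1$. If $\sum_k1/w(k)=+\infty$, then $P(\Fix)=0$ by
Proposition~\ref{prop:elem}. \qed

\begin{thebibliography}{99}

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\newblock {\em Concentration Inequalities: A Nonasymptotic Theory of
Independence}.
\newblock Oxford University Press, Oxford, 2013.

\bibitem{Dav}
B.~Davis.
\newblock Reinforced random walk.
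\newblock {\em Probab. Theory Related Fields}, 84(2):203--229, 1990.

\bibitem{DFM}
E.~Drinea, A.~Frieze, and M.~Mitzenmacher.
\newblock Balls and bins models with feedback.
\newblock In {\em Proceedings of the 13th ACM-SIAM Symposium on Discrete
Algorithms}, pages 308--315, 2002.

\bibitem{KK}
K.~Khanin and R.~Khanin.
\newblock A probabilistic model for the establishment of neuron polarity.
\newblock {\em J. Math. Biol.}, 42(1):26--40, 2001.

\bibitem{Lau}
M.~Launay.
\newblock Urns with simultaneous drawing.
\newblock Preprint, 2012.

\bibitem{LT}
V.~Limic and P.~Tarr\`es.
\newblock Attracting edge and strongly edge reinforced walks.
\newblock {\em Ann. Probab.}, 35(5):1783--1806, 2007.

\bibitem{LPP}
R.~Lyons, R.~Pemantle, and Y.~Peres.
\newblock Conceptual proofs of $L\log L$ criteria for mean behavior of
branching processes.
\newblock {\em Ann. Probab.}, 23(3):1125--1138, 1995.

\bibitem{Oli}
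R.~I. Oliveira.
\newblock The onset of dominance in balls-in-bins processes with feedback.
\newblock {\em Random Structures Algorithms}, 34(4):454--477, 2009.

\bibitem{Pem90b}
R.~Pemantle.
\newblock Nonconvergence to unstable points in urn models and stochastic
approximations.
\newblock {\em Ann. Probab.}, 18(2):698--712, 1990.

\bibitem{Pem90a}
R.~Pemantle.
\newblock A time-dependent version of P\'olya's urn.
\newblock {\em J. Theoret. Probab.}, 3(4):627--637, 1990.

\bibitem{Pem07}
R.~Pemantle.
\newblock A survey of random processes with reinforcement.
\newblock {\em Probab. Surv.}, 4:1--79, 2007.

\bibitem{Sch}
B.~Schapira.
\newblock Vertex reinforced branching random walks and generalized
time-dependent P\'olya urns.
\newblock arXiv:2607.16707, 2026.

\bibitem{Sid}
N.~Sidorova.
\newblock Time-dependent balls and bins model with positive feedback.
\newblock Preprint, 2018.

\end{thebibliography}

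\end{document}
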